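\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Question}{Question}

\newcommand{\ga}{\gamma}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Schnyder decompositions from shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schnyder woods, corner labelling, girth, shortest path, winding number}

\begin{document}

\begin{abstract}
\emph{Schnyder decompositions} are the analogue for $d$-angulations of the Schnyder woods of triangulations. Bernardi and Fusy proved that they exist exactly when the girth is $d$, and that they can be encoded by orientations and by corner labellings. We give a short proof of this theorem, based on a formula. The label of a corner is the length, modulo $d$, of a cheapest walk from a fixed external vertex to that corner, where each step costs $1$ and each clockwise turn around the face of the corner earns $d$. The proof uses only the Jordan curve theorem and the Euler relation. For even $d$ the formula produces an even decomposition. After a small change it also proves the existence of the grand-Schnyder labellings of Bernardi, Fusy and Liang.
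\end{abstract}

\maketitle

\section{Introduction}
A \emph{$d$-angulation} is a connected graph embedded in the plane whose faces all have degree $d$. For $d=3$, Schnyder~\cite{Sch89,Sch90} showed that if the graph is simple, then its internal edges can be split into three trees obeying a local rule at each vertex. Bernardi and Fusy~\cite{BF} extended these \emph{Schnyder woods} to every $d\geq 3$. Their \emph{Schnyder decompositions} consist of $d$ forests covering each internal edge $d-2$ times. Their main theorem says that such a decomposition exists if and only if the girth is $d$, and that the decompositions are in bijection with \emph{$d/(d-2)$-orientations} and with \emph{clockwise labellings} of the corners.

In this article we prove the theorem by writing down a labelling. Fix an external vertex $u_d$. For an internal face $f$, draw a curve $\ga$ from the external face to $f$, and let $\ga(W)$ be the signed number of its crossings with a walk $W$. The corner of $f$ at the vertex $v$ receives the label
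\begin{equation}\label{eq:formula}
L_0(v,f)=\min_{W:\,u_d\to v}\big(|W|-d\,\ga(W)\big) \pmod d .
\end{equation}
Each of the required properties has a one-sentence reason. The minimum exists because no cycle is shorter than $d$. The labels increase by $1$ along the contour of $f$ because this contour has cost $0$. They increase weakly around $v$, by $d$ in total, because the cost of every simple path to $v$ does so.

\textbf{Earlier proofs.}
The proof in~\cite{BF} has three stages. A $d/(d-2)$-orientation is obtained from a Hall-type criterion for orientations with prescribed outdegrees, which is checked on all connected sets of vertices. Labels are then propagated through an auxiliary \emph{corner graph}, and shown never to conflict. Lastly, monochromatic cycles are excluded by taking a minimal one and studying how paths of other colors cross it. The same criterion is used for maps of given girth in~\cite{BFgirth}. The corner graph is used again by Bernardi, Fusy and Liang~\cite{BFL}, who allow faces of degree less than $d$ and give a linear-time construction.

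Formula~\eqref{eq:formula} replaces the first two stages, so we need neither an existence criterion nor the corner graph (Section~\ref{sec:formula}). The third stage becomes a count of the vertices, edges and faces inside one cycle (Section~\ref{sec:forests}). Having one labelling at hand also shortens the proof of the bijections (Section~\ref{sec:bijections}).

\textbf{Borrowed ideas.}
The definitions, the mappings between the three structures, and the two counting arguments of Section~\ref{sec:counting} come from~\cite{BF}; we reprove all that we use. For a \emph{single} face $f$, the minimum in~\eqref{eq:formula} is a familiar object. It is the shortest-path potential by which one finds a flow of prescribed value in a planar network, here the dual graph~\cite{IS,MN}. It is also a form of the Busemann functions used by Bouttier, Guitter and Miermont~\cite{BGM} to cut annular maps into slices. For triangulations and quadrangulations, Addario-Berry and Albenque~\cite{AA} used winding numbers to compare distances with the leftmost paths of an orientation already known to exist. The observation that seems to be new is that the potentials of the different faces, each read on its own face only, form a clockwise labelling. Our count excluding cycles is the one behind Temperley's bijection between trees and matchings~\cite{KPW}. Comparing two orientations through a function on the faces is standard~\cite{Fe}.

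\textbf{Smaller faces.}
In Section~\ref{sec:grand}, which is not needed for the main theorem, we use the same formula to reprove the existence of the labellings of~\cite{BFL}.

\section{Plane graphs and Schnyder decompositions}

\subsection{Definitions and main theorem}~\\
Graphs are finite and loopless, and multiple edges are allowed. Each edge $e=\{v,w\}$ gives two opposite \emph{arcs}: $a=(v,e)$, with origin $v$, and $\bar a=(w,e)$. Turning clockwise around $v$, one crosses $a$ from its left to its right. A simple cycle is \emph{clockwise} if its interior is on its right. The \emph{contour} of an internal (that is, bounded) face is directed with the face on its right, and that of the external face with the face on its left. Vertices and edges are \emph{external} if they lie on the external contour, and \emph{internal} otherwise.

Let $d\geq 3$. Until Section~\ref{sec:grand}, $G$ is a $d$-angulation whose external contour is a simple cycle $u_1,\ldots,u_d$. As in~\cite{BF}, this is the setting in which Schnyder decompositions are defined. It includes all $d$-angulations of girth $d$: there, the contour of each face contains a cycle, hence is a simple cycle. \emph{Colors} and \emph{labels} are elements of $\ZZ_d=\ZZ/d\ZZ$.

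\begin{Def}
A \emph{Schnyder decomposition} of $G$ is a tuple $(F_1,\ldots,F_d)$ of oriented forests made of internal edges, the arcs of $F_i$ being said to have color $i$, with the following properties.
\begin{enumerate}
\item[(S1)] Every internal edge lies in exactly $d-2$ forests.
\item[(S2)] The vertices of $F_i$ are those of $G$ other than $u_i,u_{i+1}$. Each tree of $F_i$ contains exactly one external vertex and is oriented toward it.
\item[(S3)] At an internal vertex $v$, the edges $e_1,\ldots,e_d$ by which the colors $1,\ldots,d$ leave $v$ are in clockwise order (some may coincide). An edge by which color $i$ enters $v$ lies strictly between $e_{i+1}$ and $e_{i-1}$, that is, outside the closed sector going clockwise from $e_{i-1}$ through $e_i$ to $e_{i+1}$.
\end{enumerate}
\end{Def}

Suppose that the corners of $G$ are labelled. We say that an arc has \emph{labels $(p,q)$} if, at its origin, the corner on its left has label $p$ and the corner on its right has label $q$. Its \emph{jump} is the residue of $q-p$ in $\{0,\ldots,d-1\}$.

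\begin{Def}
A labelling of the corners of $G$ is a \emph{clockwise labelling} if
\begin{enumerate}
\item[(L1)] along the contour of every face, the label increases by $1$ at each step;
\item[(L2)] all corners at $u_i$ have label $i$;
\item[(L3)] the jumps of the arcs leaving any internal vertex add up to $d$ (equivalently, with labels taken in $\{1,\ldots,d\}$, there is exactly one descent clockwise around the vertex).
\end{enumerate}
\end{Def}

On the two sides of an internal edge, Condition (L1) reads:
\begin{equation}\label{eq:opposite}
\text{if $a$ has labels $(p,q)$, then $\bar a$ has labels $(q+1,\,p-1)$.}
\end{equation}
For a function on the arcs, the \emph{outdegree} of a vertex is the sum of the values on the arcs leaving it.

\begin{Def}
A \emph{$d/(d-2)$-orientation} is a function $\Omega$ from the arcs to the non-negative integers, with outdegree $d$ at internal vertices and $0$ at external vertices, such that $\Omega(a)+\Omega(\bar a)=d-2$ on every internal edge.
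\end{Def}

\begin{thm}[Bernardi and Fusy]\label{thm:main}
The $d$-angulation $G$ has a Schnyder decomposition if and only if its girth is $d$. Its Schnyder decompositions, clockwise labellings and $d/(d-2)$-orientations are in bijection. Moreover, if the girth is $d$ and $d$ is even, then some $d/(d-2)$-orientation takes only even values.
\end{thm}

For $d=2p$, halving these even values gives the $p/(p-1)$-orientation of~\cite{BF}, and the corresponding decomposition is called \emph{even}.

\subsection{Two consequences of the Euler relation}\label{sec:counting}~\\
Let $C$ be a simple cycle with $\vv$ vertices, $\ee$ edges and $\ff$ faces strictly inside. The Euler relation and the identity $d\,\ff=2\ee+|C|$ give
\begin{equation}\label{eq:euler}
\vv+\ff=\ee+1 \qquad\text{and}\qquad (d-2)\,\ee-d\,\vv=|C|-d.
\end{equation}

\begin{lem}\label{lem:necessary}
If $G$ has a Schnyder decomposition or a $d/(d-2)$-orientation, then its girth is $d$.
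\end{lem}
\begin{proof}
A decomposition gives an orientation, by counting the colors of each arc. Given an orientation and a simple cycle $C$, the arcs leaving the vertices inside $C$ lie on edges inside $C$. Hence $d\,\vv\leq(d-2)\,\ee$, that is, $|C|\geq d$.
\end{proof}

\begin{lem}\label{lem:edge}
Let $L$ be a labelling satisfying (L1) and (L2). Let $J$ be a function from the arcs to the non-negative integers, congruent modulo $d$ to the jumps of $L$, with outdegree $d$ at internal vertices and $0$ at external vertices. Then $J$ is a $d/(d-2)$-orientation, and $L$ is a clockwise labelling whose jumps are given by $J$.
\end{lem}
\begin{proof}
On an internal edge, $J(a)+J(\bar a)$ is congruent to $-2$ by~\eqref{eq:opposite}, so it is at least $d-2$. Take for $C$ the external contour. The total over the $\ee$ internal edges is $d\,\vv=(d-2)\,\ee$, so equality holds on each of them. In particular $J<d$. Thus the values of $J$ are the jumps, and (L3) holds.
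\end{proof}

In particular, the jumps of any clockwise labelling $L$ form a $d/(d-2)$-orientation, which we denote by $\Psi(L)$.

\section{A clockwise labelling from shortest paths}\label{sec:formula}
In this section $G$ has girth $d$. A \emph{ray} to an internal face $f$ is a walk $\ga$ in the dual graph from the external face to $f$; it need not be simple. For an arc $a$, let $\ga(a)$ be the number of times $\ga$ crosses $a$ from left to right, minus the number of times it does so from right to left. For a walk $W$ in $G$, let $\ga(W)$ be the sum of $\ga(a)$ over its arcs, and define its \emph{cost} by
$$c_\ga(W)=|W|-d\,\ga(W).$$

If a simple cycle $C$ encloses $f$, then $\ga(C)$ is $1$ or $-1$ according to whether $C$ is clockwise or not. Otherwise $\ga(C)=0$. Every closed walk splits into simple cycles and pairs $a\bar a$. Hence, for a closed walk $W$, the number $\ga(W)$ is the same for all rays to $f$, and the girth condition gives $c_\ga(W)\geq 0$. It follows that
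$$D_\ga(v)=\min\{c_\ga(W):\ W \text{ is a walk from $u_d$ to $v$}\}$$
exists and is attained by a simple path.

If $\ga'$ is another ray to $f$, then $\ga-\ga'$ vanishes on closed walks, so it is constant on the walks from $u_d$ to $v$. Thus $D_\ga(v)\equiv D_{\ga'}(v)\pmod d$. We can therefore define a labelling $L_0$ as in~\eqref{eq:formula}: the corner of an internal face $f$ at a vertex $v$ has label $D_\ga(v)$ modulo $d$, for any ray $\ga$ to $f$. The corner of the external face at $u_i$ has label~$i$.

\begin{prop}\label{prop:exists}
The labelling $L_0$ is a clockwise labelling. If $d$ is even, then all its jumps are even.
\end{prop}
\begin{proof}
\emph{Around a face.} Let $\ga$ be a ray to $f$. Every arc $a$, say from $x$ to $y$, satisfies $D_\ga(y)\leq D_\ga(x)+c_\ga(a)$. Along a cycle of cost $0$ these inequalities add up to $0\leq 0$. They are then equalities, so $D_\ga$ increases by $1$ modulo $d$ at each step of the cycle. The contour of $f$ and the external contour both have cost $d-d=0$. The first gives (L1). The second gives (L2), since $D_\ga(u_d)=0$.

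\emph{Around a vertex.} Let $a_1,\ldots,a_k$ be the arcs leaving an internal vertex $v$, in clockwise order. Take a ray $\ga_0$ to the face on the left of $a_1$. For $t=1,\ldots,k$, let $\ga_t$ be $\ga_{t-1}$ extended across $a_t$ from left to right. This step lowers the cost of $a_t$ by $d$, raises the cost of $\bar a_t$ by $d$, and changes no other cost. A simple path from $u_d$ to $v$ uses none of the arcs $a_t$ and exactly one of the arcs $\bar a_t$. So its cost rises by $d$ at one step and is unchanged at the others. Taking the minimum over simple paths, we get
$$D_{\ga_0}(v)\leq D_{\ga_1}(v)\leq\cdots\leq D_{\ga_k}(v)=D_{\ga_0}(v)+d.$$
Hence Lemma~\ref{lem:edge} applies, with $J(a_t)=D_{\ga_t}(v)-D_{\ga_{t-1}}(v)$, and $J=0$ on the arcs leaving external vertices.

If $d$ is even, then $G$ is bipartite. The costs of the walks from $u_d$ to $v$ then all have the same parity, whatever the ray, so $J$ is even.
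\end{proof}

\section{From labellings to forests and orientations}

\subsection{The forests of a clockwise labelling}\label{sec:forests}~\\
We write $[p,q)$ for the cyclic interval $\{p,p+1,\ldots,q-1\}$ of $\ZZ_d$, which is empty if $p=q$. Given a clockwise labelling $L$, we give the set of colors $[p,q)$ to each arc with labels $(p,q)$. Let $F_i$ be formed by the arcs of color $i$, and let $\Phi(L)=(F_1,\ldots,F_d)$.

\begin{prop}\label{prop:forests}
For every clockwise labelling $L$, the tuple $\Phi(L)$ is a Schnyder decomposition.
\end{prop}
\begin{proof}
Let $a=(v,e)$ be an arc of an internal edge, with labels $(p,q)$. By~\eqref{eq:opposite}, the colors of $\bar a$ are $[q+1,p-1)$. Since the two jumps add up to $d-2$, we have a partition
\begin{equation}\label{eq:partition}
\ZZ_d=[p,q)\ \sqcup\ \{q\}\ \sqcup\ [q+1,p-1)\ \sqcup\ \{p-1\}.
\end{equation}
This gives (S1).

Suppose that $v$ is internal. By (L3), each color $i$ leaves $v$ by exactly one edge $e_i$, and these edges are in clockwise order. If $p\neq q$, then $e=e_p=\cdots=e_{q-1}$. If $p=q$, then $e$ lies strictly between $e_{p-1}$ and $e_p$. In both cases,
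\begin{equation}\label{eq:sector}
\text{$e$ is outside the closed sector from $e_{i-1}$ to $e_{i+1}$}\iff i\in[q+1,p-1).
\end{equation}
This gives (S3). If instead $v=u_j$, then $p=q=j$. So no color leaves $u_j$, and the colors $j-1$ and $j$ do not enter it.

To get (S2) it remains to exclude directed cycles of color $i$. Let each internal vertex \emph{pick} its edge $e_i$, and let each internal face pick the edge along which its label goes from $i$ to $i+1$. The four sets in~\eqref{eq:partition} are the values of $i$ for which $e$ is picked by the origin of $a$, by the face on its right, by its end, and by the face on its left. So every internal edge is picked exactly once. If $C$ were a simple directed cycle of color $i$, then the vertices of $C$ would pick exactly the edges of $C$. Picking would thus be a bijection from the vertices and faces inside $C$ to the edges inside $C$. This contradicts $\vv+\ff=\ee+1$.
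\end{proof}

Lemma~\ref{lem:necessary} and Propositions~\ref{prop:exists} and~\ref{prop:forests} prove the first and last assertions of Theorem~\ref{thm:main}.

\subsection{Bijections between the three structures}\label{sec:bijections}~\\
The next two propositions prove the remaining assertion.

\begin{prop}
The mapping $\Phi$ is a bijection from clockwise labellings to Schnyder decompositions.
\end{prop}
\begin{proof}
A Schnyder decomposition has only one possible preimage $L$. The corners at $u_i$ must have label $i$. At an internal vertex, where $e_1,\ldots,e_d$ are not all equal by (S1), the corners between $e_{i-1}$ and $e_i$ must have label $i$ (there are none if $e_{i-1}=e_i$). This labelling satisfies (L2) and (L3), and an arc with labels $(p,q)$ has colors $[p,q)$. Along external edges, (L1) follows from (L2). So we only have to check~\eqref{eq:opposite}.

Given an internal edge, name its arcs $a,\bar a$ so that $\bar a$ has at least one color, and let $(p,q)$ and $(p',q')$ be their labels. The colors of $\bar a$ lie in $[q+1,p-1)$. This follows from (S3) and~\eqref{eq:sector} if the origin of $a$ is internal, and from (S2) if it is external. The edge has $d-2$ colors, so $[p',q')=[q+1,p-1)$. A non-empty proper cyclic interval determines its ends, whence $(p',q')=(q+1,p-1)$.
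\end{proof}

\begin{prop}
The mapping $\Psi$ is a bijection from clockwise labellings to $d/(d-2)$-orientations.
\end{prop}
\begin{proof}
The difference of two clockwise labellings is constant on each face, and is $0$ on the external face. If they have the same jumps, then adjacent faces have the same constant. Hence $\Psi$ is injective.

Let $\Omega$ be a $d/(d-2)$-orientation. By Lemma~\ref{lem:necessary} the girth is $d$, so $L_0$ is defined. The function $\Delta=\Omega-\Psi(L_0)$ satisfies $\Delta(\bar a)=-\Delta(a)$ and has outdegree $0$ everywhere. It is thus an integer circulation, hence a sum of simple directed cycles. Let $h(f)$ be the number of these cycles enclosing the face $f$, the counterclockwise ones being counted negatively. Then $h$ increases by $\Delta(a)$ from the left to the right of any arc~$a$.

Add $h(f)$ to the labels of $L_0$ in each face $f$. The new labelling $L$ satisfies (L1), and its jumps are congruent to $\Omega$. They vanish at $u_i$, whose corner in the external face keeps the label $i$, so (L2) holds. By Lemma~\ref{lem:edge}, $L$ is a clockwise labelling and $\Psi(L)=\Omega$.
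\end{proof}

\section{Extension to faces of smaller degree}\label{sec:grand}
Following~\cite{BFL}, we call a connected plane graph \emph{$d$-adapted} if its external contour is a simple cycle $u_1,\ldots,u_d$, its internal faces have degree at most $d$, and every simple cycle that does not bound a face has length at least $d$. Its faces are then bounded by simple cycles~\cite[Section~2]{BFL}.

Suppose that the corners of the internal faces are labelled. As before, $J(a)$ is the jump of an arc $a$ of an internal edge. For an arc $a$ on the contour of an internal face $f$, let $\delta(a)\in\{0,\ldots,d-1\}$ be the increase of the label of $f$ along $a$, modulo $d$. The labelling is a \emph{grand-Schnyder labelling} if
\begin{enumerate}
\item[(G0)] the corners at $u_i$ have label $i$;
\item[(G1)] $\delta$ adds up to $d$ around each internal face, and $J$ adds up to $d$ around each internal vertex;
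\item[(G2)] $\delta$ is positive;
\item[(G3)] $\delta(a)+J(\bar a)>d-\deg(f)$ for each arc $a$ of an internal edge, where $f$ is the face on the right of $a$.
\end{enumerate}

\begin{thm}[Bernardi, Fusy and Liang]
Every $d$-adapted plane graph has a grand-Schnyder labelling.
\end{thm}
\begin{proof}
For a ray to $f$, one simple cycle may now have negative cost, namely the contour of $f$. We therefore restrict the minimum. Call a simple path from $u_d$ \emph{admissible} if it follows the external contour for some number of steps (possibly none) and afterwards visits only internal vertices. Let $D_\ga(v)$ be the least cost of an admissible path to $v$, and define the labels as in Section~\ref{sec:formula}. There is only one admissible path to $u_i$, and (G0) follows.

Let $a$ be an arc from $x$ to $y$ on the contour of an internal face $f$, and let $\ga$ be a ray to $f$. If the edge of $a$ is internal, let $\ga'$ be $\ga$ extended across this edge. For the moment, \emph{define} $\delta$ and $J$ by
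$$\delta(a)=D_\ga(y)-D_\ga(x)-c_\ga(a)+1,\qquad J(\bar a)=D_{\ga'}(y)-D_\ga(y).$$
These integers are congruent to the intended ones. They do not depend on $\ga$, since two rays to $f$ agree on closed walks. The sum of $\delta$ around $f$ telescopes to $d$, and $\delta=1$ along the external contour. The function $J$ vanishes on the arcs leaving external vertices. At an internal vertex it is non-negative with sum $d$, exactly as in Proposition~\ref{prop:exists}.

Now let the edge of $a$ be internal. We claim that a walk from $u_d$ to $x$ avoiding the arc $a$ costs at least $D_\ga(x)$. Indeed, closed walks avoiding $a$ have non-negative cost, and the external contour has cost $0$. So, without raising the cost, we can replace the part of the walk up to its last external vertex by the admissible path to that vertex, and then erase closed subwalks. The result is admissible, which proves the claim.

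Let $W$ be an admissible path to $y$. If $W$ ends with $a$, we remove this arc. Otherwise $W$ avoids $a$, and we append to it the rest of the contour of $f$, of cost $\deg(f)-d-c_\ga(a)$. The claim gives
$$c_\ga(W)-D_\ga(x)-c_\ga(a)\ \geq\
\begin{cases}
0&\text{if $W$ ends with $a$,}\\
d-\deg(f)&\text{otherwise.}
\end{cases}$$
Minimizing over $W$ yields (G2). Replacing $c_\ga(W)$ by $c_{\ga'}(W)$ adds $d$ in the first case and nothing in the second, and minimizing again yields (G3).

Lastly, $\delta<d$ by (G1) and (G2), and $J<d$ because $\delta(a)+J(\bar a)+\delta(\bar a)+J(a)$ telescopes to $d$. So $\delta$ and $J$ are the intended residues.
\end{proof}

\section{Conclusion and open question}
The girth condition says that certain costs have no negative cycle, and the resulting distances are the labels of a Schnyder decomposition. We have not revisited the further results of~\cite{BF} on lattices, duality and drawing. As an algorithm, Formula~\eqref{eq:formula} calls for one shortest-path computation per face, so it does not supersede the linear-time construction of~\cite{BFL}.

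That article also defines \emph{quasi-Schnyder structures}, on plane graphs in which certain non-facial cycles of length $d-1$ are allowed. Such cycles can have negative cost.

\begin{Question}
Can quasi-Schnyder structures be obtained from~\eqref{eq:formula} by a further restriction of the set of paths?
\end{Question}

\end{document}
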